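\documentclass[english]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Energy equilibration in springy Sinai billiards: no phase transition in the trapezium, and a smooth crossover in the rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How fast a light particle shares its energy with a heavy oscillating wall is a basic question about slow-fast systems. Simulations of a springy trapezium containing a disc have suggested that the equilibration rate keeps a positive limit as the mass ratio $m/M$ vanishes, provided that the disc radius $r$ is small [arXiv:1809.06022]. In this paper, the limit is proved to be zero, uniformly in $r$ and including the non-ergodic case $r=0$. The rate is at most $C(\sqrt{m/M}+r)^{\alpha}$ with $\alpha>0$. This holds for every convex rational polygon other than the rectangle. It is also proved that an ergodic frozen billiard can have a positive limiting rate. This happens in a rectangle with a large but fixed number of scatterers whose radius is of order $\sqrt{m/M}$. There, the limiting dynamics is an explicit Markov process, which passes smoothly from the integrable adiabatic law to the ergodic one.
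\end{abstract}

\maketitle

Classical statistical mechanics makes two predictions about a gas in a container with a heavy movable wall. The first is that energy is eventually shared between the gas and the wall according to the microcanonical distribution. The second, which goes back to Boltzmann, Hertz and Ehrenfest, is that slow motion of the wall leaves the entropy of the gas unchanged. These predictions refer to different time scales, and it is the dynamics that decides how long the second holds before the first takes over.

When the fast motion is ergodic, the averaging theory of Anosov and Kasuga \cite{Anosov,Kasuga} shows that the two time scales separate as the wall becomes heavy. Neishtadt and Sinai applied this theory to a piston \cite{NS}, and Wright proved it for billiard containers \cite{Wright}. Wright's theorem concerns one fixed ergodic container and gives no rate of convergence. Shah, Turaev, Gelfreich and Rom-Kedar later found, by simulation and through a stochastic model, that the equilibration rate can stay positive in this limit if the frozen billiard has several ergodic components \cite{STGR}.

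Shah then studied a springy Sinai billiard, which is a rational trapezium containing a disc of radius $r$ \cite{Shah}. The frozen table is ergodic for $r>0$ and non-ergodic for $r=0$. The simulations indicated a positive limiting rate for small $r$ and a zero limit for large $r$, and this was interpreted as a smooth phase transition caused by slow ergodization. No such transition was expected in a rectangle. The value of the limit and the dependence of the rate on the mass ratio were left as open problems.

In this paper, the limit is determined, and the roles of the two shapes turn out to be reversed. Theorem 1 shows that the trapezium has no transition. For one fixed $r>0$, a zero limit is what averaging theory already predicts. The new statements are the case $r=0$, the uniformity in $r$, and a power-law bound. Their common cause is that all ergodic components of the trapezium exert the same pressure on the wall. Theorem 2 shows that slow ergodization does produce a positive limiting rate in a rectangle, where the components exert different pressures.

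The first model is a convex polygon which is not a rectangle and whose angles are rational multiples of $\pi$. Its bottom side, the bar, lies on the line $x_2=y$ and slides between two fixed sides. The bar has mass $M=1$, velocity $p=\dot y$ and energy $E_b=(p^2+\omega^2y^2)/2$. The particle has mass $m=\eps^2$, position $x$, velocity $w/\eps$ and energy $E_p=|w|^2/2$. Collisions are elastic and $E=E_p+E_b=1$, so that $|y|\le Y=\sqrt2/\omega$. The two sides next to the bar are assumed to extend beyond the strip $|x_2|\le Y$ in both directions without meeting. A disc with a fixed centre and radius $r\in[0,r_*]$ is removed from the table. The disc of radius $r_*$ lies above the strip and does not touch the walls. A bar that slides obliquely is included by taking $y$ to be its normal displacement, which only rescales $M$. Thus the trapezium of \cite{Shah} is a special case.

Let $A(y)$ be the area of the table, and put
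\[
J=A(y)E_p,\qquad \Lambda=\max A/\min A .
\]
The dynamics is defined almost everywhere and preserves the microcanonical probability measure $\mu\propto dx\,d\theta\,dy\,dp$, where $\theta$ is the direction of $w$. Brackets denote the average over an initial ensemble whose density with respect to $\mu$ is bounded independently of $\eps$ and $r$. An example is the ensemble with $E_b(0)$ in a narrow band around $0.9$. Let $\bar E_p$ be the microcanonical mean of $E_p$, which equals $E/2$ when the sides next to the bar are parallel. For a fixed tolerance $\kappa>0$, define the equilibration rate $\gamma$ by
\begin{equation}
\frac1\gamma=\inf\{t>0:d(t)\le\kappa\},\qquad
d(t)=\left|\frac1t\int_0^t\av{E_p(t')-\bar E_p}dt'\right| .
\end{equation}
If the mean energy relaxes exponentially, as in the fits of \cite{Shah}, then $\gamma$ is a fixed multiple of the fitted rate. Reversible compression alone can change $E_p$ by a factor $\Lambda$. The ensemble is therefore called \emph{far from equilibrium} if one of the inequalities
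\begin{equation}
\Lambda E_p(0)\le\bar E_p-2\kappa,\qquad
\Lambda^{-1}E_p(0)\ge\bar E_p+2\kappa
\label{far}
\end{equation}
holds throughout it. Below, $C$ and $c$ are positive constants that do not depend on $\eps$ or $r$.

\begin{theorem}
There are $\alpha>0$ and a function $\Delta(\eps,r)$ satisfying
\begin{equation}
\Delta(\eps,r)\le C(\eps+r)^\alpha,\qquad
\lim_{\eps\to0}\ \sup_{0\le r\le r_*}\Delta(\eps,r)=0,
\label{Delta}
\end{equation}
such that, with $C$ independent of $t\ge1$,
\begin{equation}
\av{\sup_{0\le t'\le t}|J(t')-J(0)|}\le Ct\,\Delta(\eps,r).
\label{main}
\end{equation}
If the ensemble is far from equilibrium, then $\gamma\le C\Delta(\eps,r)$ for all small $\eps$.
\end{theorem}

Hence no choice of radius, even one that depends on the mass ratio, gives a positive limiting rate. For $r\le\eps$, and in particular for the bare trapezium, $\gamma\le C(m/M)^{\alpha/2}$.

The second model is the rectangle $0\le x_1\le L$, $y\le x_2\le h$, where $h>2/\omega$. Its ceiling carries $n$ semicircular bumps of radius
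\[
r=\rho\,\eps L/n,
\]
where $\rho>0$ is fixed. The table is chosen once, with $L$ uniform in $[1,2]$ and the $n$ centres independent and uniform along the ceiling. With probability $1-O(n^2r)$ the bumps meet neither each other nor the side walls. The frozen table then unfolds to a torus with disjoint discs, and so it is ergodic \cite{Sinai}. The initial position is uniform in the table. The variables $(y,p,w)$ have a fixed bounded density supported in $1\le E\le2$, and $\bar E_p=E/2$ on each trajectory.

Write $H=h-y$, $u=|w_2|$ and $w=|w|(\cos\theta,\sin\theta)$. The limiting process follows the flow
\begin{equation}
\dot y=p,\qquad \dot p=-\omega^2y-\frac{u^2}{H},\qquad
\dot u=\frac{up}{H},\qquad \dot w_1=0,
\label{flow}
\end{equation}
and at rate $\rho|w|/H$ it makes the jump
\begin{equation}
\theta\to\theta+\pi-2\arcsin\beta,\qquad \beta\text{ uniform in }[-1,1].
\label{jump}
\end{equation}
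Averages for this process are written $\av{\cdot}_\rho$.

\begin{theorem}
(a) Let $f$ be a bounded continuous functional of $E$ and of the path $(y,p)$ on a finite time interval. Let $\av f_{\eps,n}$ be its average over initial conditions and tables. Then
\[
\lim_{n\to\infty}\limsup_{\eps\to0}\left|\av f_{\eps,n}-\av f_\rho\right|=0,
\]
and $\av f_\rho$ is an analytic function of $\rho>0$.

(b) Suppose that the ensemble satisfies (\ref{far}) with $\Lambda^2$ in place of $\Lambda$, where $\Lambda=\max H/\min H$, and let $\eta>0$. There is $C$ such that, for every $\rho>0$, there are $\gamma_0(\rho)>0$ and $n_0$ with the following property. For each fixed $n\ge n_0$ and all sufficiently small $\eps$, all tables outside a set of probability $\eta$ have
\[
\gamma_0(\rho)\le\gamma\le C\min(\rho,1/\rho).
\]
\end{theorem}

The proof of Theorem 1 starts from a virial identity, which replaces the impacts on the bar by a bounded force. In the strip $|x_2|\le Y$, let $\xi(x)$ be the vector field with $\xi_2=1$ which is affine in $x_1$ and tangent to the two side walls. Extend it slightly above the strip and cut it off smoothly in $x_2$. Then $\xi$ is tangent to all fixed walls, vanishes near the disc, and does not depend on $y$ or $r$. By the divergence theorem,
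\begin{equation}
\int_{\rm table}\operatorname{div}\xi\,dx=-(\text{length of the bar})=A'(y).
\label{div}
\end{equation}
The quantity $P=p+\eps\,\xi(x)\cdot w$ does not jump at any collision. At a fixed wall only the normal component of $w$ changes, and at the bar both $w_1$ and $p+\eps w_2$ are conserved. Between collisions, $\dot P=-\omega^2y+w\cdot D\xi\,w$. Consequently $\hat J=A(y)(1-P^2/2-\omega^2y^2/2)$ is continuous in time, differs from $J$ by $O(\eps)$, and satisfies
\begin{equation}
\frac{d\hat J}{dt}=-ApG+O(\eps),\qquad
G=w\cdot D\xi\,w-\frac{A'}{2A}|w|^2 .
\label{virial}
\end{equation}
By (\ref{div}), $G$ has zero mean over positions and directions.

Introduce the fast time $s=t/\eps$. For $T\ge1$, define along the true motion
\[
\Delta_T=\int\left|\frac1T\int_0^T ApG\,ds\right|d\mu .
\]
Divide $[0,t]$ into windows of length $\eps T$. Since $\mu$ is invariant, the $\mu$-mean of the absolute change of $\hat J$ over each complete window is at most $\eps T(\Delta_T+C\eps)$. The change within an incomplete window is $O(\eps T)$. Summing gives (\ref{main}) with
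\begin{equation}
\Delta(\eps,r)=\inf_{T\ge1}(\Delta_T+\eps T).
\label{inf}
\end{equation}
It remains to estimate $\Delta_T$.

The frozen polygon is treated first. Its flow is ergodic on almost every directional invariant surface \cite{KMS}, and Athreya and Forni proved a power law for ergodic averages in almost every direction \cite{AF}. The next lemma uses their method to obtain a bound that is integrable over directions and uniform in $y$.

\begin{lemma}
For the frozen billiard with $r=0$, the mean of $|T^{-1}\int_0^TG\,ds|$ over positions and directions is at most $CT^{-a}$ for some $a>0$, uniformly in $|y|\le Y$ and $|w|\le\sqrt2$.
\end{lemma}

\begin{proof}
The linear parts of the reflections in the sides generate a dihedral group $D_N$. Since the polygon is convex and is not a rectangle, $N\ge3$. Gluing one copy of the polygon for each $\sigma\in D_N$, with coordinate $z=\sigma x$, gives a translation surface $S$ on which orbits are straight lines \cite{ZK}. As $y$ varies, these surfaces are uniformly bi-Lipschitz to each other. After normalizing the area, they form a compact set in one stratum.

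On the copy $\sigma$, put $\tilde\xi=\sigma\xi$. Across a side with normal $\nu$, this field jumps by $\pm2(\xi\cdot\nu)\sigma\nu$. The jump is zero on fixed sides and constant along each copy of the bar. Therefore the differential of $\tilde\xi$, taken inside the copies, is a bounded closed form on $S$. The vertices, being isolated points, do not affect this. Define closed forms
\[
\phi_j=d\tilde\xi_j-\frac{A'}{2A}\,dz_j,\qquad j=1,2 .
\]
On an orbit of unit velocity $e$ in $S$, one has $G=\sum_je_j\phi_j(e)$.

The mean of the matrix $D\tilde\xi=\sigma D\xi\,\sigma^{-1}$ over $S$ commutes with $D_N$. A matrix that commutes with a reflection and with a rotation of order at least three is scalar. By (\ref{div}), its trace is $A'/A$. Hence \emph{the coefficients of $\phi_1$ and $\phi_2$ have zero mean}. This is the step that fails for a rectangle.

Let $\phi$ be either form, and let $g_v=\operatorname{diag}(e^v,e^{-v})$ with $v\ge0$. Let $R_\theta$ be the rotation that makes $e$ vertical. The Hodge norm of the class of $\phi$ on the surface $g_vR_\theta S$ is given by
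\[
\|\phi\|_{\theta,v}^2=\min_{f\in H^1(S)}\int_S
\left[e^{2v}\,(\phi-df)(e)^2+e^{-2v}\,(\phi-df)(e^\perp)^2\right].
\]
It is at most $Ce^v$, as the choice $f=0$ shows. The minimizer $f$ of zero mean thus has $\|df\|_{L^2}\le Ce^{2v}$, and the Poincar\'e inequality on $S$ gives $\|f\|_{L^2}\le Ce^{2v}$. The integral of $df(e)$ along almost every orbit is a difference of two values of $f$. Since the flow preserves area,
\begin{equation}
\left\|\frac1T\int_0^T\phi(e)\,ds\right\|_{L^2(S)}
\le e^{-v}\|\phi\|_{\theta,v}+\frac{Ce^{2v}}{T}.
\label{hodge}
\end{equation}
We claim that, for some $a_1\in(0,1)$,
\begin{equation}
\int_0^{2\pi}e^{-v}\|\phi\|_{\theta,v}\,d\theta\le Ce^{-a_1v}.
\label{claim}
\end{equation}
Taking $e^{3v}=T$ in (\ref{hodge}) then proves the lemma at unit speed, with $a=a_1/3$. At speed $|w|$ the bound becomes $C|w|^2\min(1,(|w|T)^{-a})\le CT^{-a}$.

If $S$ is a torus, then $\phi$ is exact and (\ref{claim}) is trivial. In higher genus, two known facts about the unit-area surfaces $q$ in a component of a stratum are needed.

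(i) There is a continuous function $\Gamma<1$ such that, for a nonzero class of zero mean, the logarithmic derivative of its Hodge norm along $g_vq$ is at most $\Gamma(g_vq)$. Zero mean is the same as symplectic orthogonality to $dz_1$ and $dz_2$, and is preserved by $SL(2,\mathbb R)$. See Lemma 2.1$'$ and Corollary 2.2 of \cite{Forni}.

(ii) There is $C_0$ such that, for every large $v_0$, there are a constant $B$ and a continuous proper function $V\ge1$ satisfying $V(gq)\le C_0\|g\|^{C_0}V(q)$ for $g\in SL(2,\mathbb R)$, and
\[
\frac1{2\pi}\int_0^{2\pi}V(g_{v_0}R_\theta q)\,d\theta\le C_0e^{-v_0/2}V(q)+B .
\]
See Lemma 7.5 of \cite{EM} and Section 2.3 of \cite{Athreya}.

Let $U_b=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. For $0\le\theta\le\pi/4$, the matrix $R_\theta=\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$ is a bounded lower triangular matrix times $U_{\tan\theta}$. Hence $g_vR_\theta$ is a uniformly bounded matrix times $g_vU_{\tan\theta}$. Bounded matrices change $V$ and the Hodge norm by bounded factors. It therefore suffices to prove (\ref{claim}) with $R_\theta S$ replaced by $U_bq$, where $b$ is uniform in $[0,1]$ and $q$ is a rotation of $S$.

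Choose $v_0$ large with $e^{2v_0}$ an integer, and let $b_k$ be $b$ truncated to $k$ digits in this base. Put $q_k=g_{kv_0}U_{b_k}q$ and $V_k=V(q_k)$. Then $g_{kv_0}U_bq=U_{b'}q_k$, where $b'$ is uniform in $[0,1]$ given $b_k$. Also $q_{k+1}$ differs from $g_{v_0}U_{b'}q_k$ by a bounded matrix. For $v_0$ large enough, (ii) gives
\[
\mathbb E[V_{k+1}\mid b_k]\le V_k/4+B_1
\]
with some $B_1\ge1$. The right side is at most $V_k/2$ if $V_k>4B_1$, and at most $2B_1V_k$ otherwise. Let $\ell_K$ count the indices $k<K$ with $V_k\le4B_1$. Then $V_K2^{K-\ell_K}(2B_1)^{-\ell_K}$ is a supermartingale, so
\[
\mathbb E\,(4B_1)^{-\ell_K}\le2^{-K}V(q).
\]
During each counted step the surface $g_vU_bq$ stays in a fixed compact set. By (i), the Hodge norm at $v=Kv_0$ is at most $Ce^{Kv_0}(4B_1)^{-\lambda\ell_K}$ for some $\lambda\in(0,1)$. Jensen's inequality bounds its mean by $Ce^{Kv_0}(2^{-K}V(q))^\lambda$. Since $V(q)$ is bounded on our compact family, (\ref{claim}) follows.
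\end{proof}

\begin{lemma}
For $T\ge1$, one has $\Delta_T\le C(T^{-a}+\sqrt\eps\,T^2+rT)$.
\end{lemma}

\begin{proof}
Compare the true orbit with the orbit of the same initial point in the frozen polygon without the disc. Put $\delta=C_1\sqrt\eps\,T$, with $C_1$ a large constant. We may assume that $(r+\delta)T$ is small. Discard the initial points whose frozen orbit comes, before time $T+1$, within $\delta$ of a vertex or within $r+\delta$ of the centre of the disc. Discard also those with $|\sigma w\cdot\nu|<\delta$ for some $\sigma\in D_N$ and some side normal $\nu$. The frozen flow preserves measure and $w$ has a bounded density, so the discarded set has measure $O((r+\delta)T)$.

The frozen orbit has $O(T)$ collisions. Unfold both orbits by reflections in the sides of the frozen polygon. The frozen orbit becomes a straight line. The true orbit is also straight, except at collisions with the bar. There its velocity jumps by $O(\eps)$, and its position jumps by twice the displacement of the bar, which is $O(\eps T)$. As long as the two orbits hit the same sequence of sides, their velocities differ by $O(\eps T)$ and their positions by $O(\eps T^2)$.

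The straight line crosses every side with normal speed at least $\delta$. The times and places of the next collision therefore differ by $O(\eps T^2/\delta)=O(\delta/C_1^2)$. For large $C_1$, this is much less than the distance $\delta$ kept from the vertices and the disc. The next side is thus again the same, and the disc is missed. By induction, these estimates hold up to time $T$.

The orbits lie in different copies of the polygon for a fraction $O(\eps T^2/\delta)$ of the time. At other times their values of $ApG$ differ by $O(\eps T^2+r^2)$. Adding these errors to the bound of Lemma 1 proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Taking $T=(\eps+r)^{-1/8}$ in Lemma 2 and (\ref{inf}) gives the first part of (\ref{Delta}) when $\eps+r\le1$. For larger values it is trivial.

The second part uses the ergodicity of the frozen table for $r>0$, which can be checked as follows. In a planar semi-dispersing billiard, consider a collision point whose trajectory hits a curved wall and has at most one singularity. Such a point has a neighbourhood contained, up to a null set, in one ergodic component (Theorem 1 of \cite{CS}). Only countably many trajectories have two singularities \cite{CS}. The non-grazing collisions with the disc form a cylinder, which remains connected after removal of a countable set. Thus this cylinder lies in one component. Almost every orbit hits the disc, because the flow on $S$ is minimal in all but countably many directions \cite{ZK}. This proves ergodicity.

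By compactness, it suffices to show that $\Delta(\eps_k,r_k)\to0$ whenever $\eps_k\to0$ and $r_k\to r$. For $r=0$ this follows from the first part. For $r>0$, fix $T$. Almost every frozen orbit has finitely many collisions up to time $T$, none of them grazing or at a corner. The true orbits converge to it at all times other than its collision times. By dominated convergence, $\Delta_T$ tends to the corresponding quantity for the frozen table of radius $r$. That quantity tends to zero as $T\to\infty$, by ergodicity and because $G$ has zero mean. This proves (\ref{Delta}).

Finally, $E_p=J/A$ lies within $|J-J(0)|/\min A$ of the interval $[\Lambda^{-1}E_p(0),\Lambda E_p(0)]$. For small $\eps$, (\ref{far}) and (\ref{main}) show that $\av{E_p-\bar E_p}$ keeps its sign and exceeds $\kappa$ in absolute value for all $t\le c/\Delta$. Hence $\gamma\le C\Delta$.
\end{proof}

The proof of Theorem 2 follows Gallavotti's derivation of the linear Boltzmann equation \cite{Gallavotti}, in which scatterers are parametrized by the collisions they produce. Here the number of scatterers is fixed, while the particle visits the ceiling of order $1/\eps$ times. The additional work is to rule out repeated encounters with the same bump.

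\begin{proof}[Proof of Theorem 2(a)]
Consider one excursion from the ceiling to the bar and back, with $u$ bounded away from zero. It lasts a time $\eps\tau(\zeta,\eps)$ and maps $\zeta=(y,p,u)$ to $\zeta+\eps\Phi(\zeta,\eps)$. The functions $\tau$ and $\Phi$ are smooth by the implicit function theorem. The collision adds $2\eps p$ to $u$ and $-2\eps u$ to $p$, up to $O(\eps^2)$. Hence $\tau(\zeta,0)=2H/u$, and $\Phi(\zeta,0)$ is $2H/u$ times the vector field (\ref{flow}). By the discrete Gronwall inequality, $O(1/\eps)$ excursions follow (\ref{flow}) with error $O(\eps)$. Their dependence on the initial $\zeta$ is Lipschitz, uniformly in $\eps$. The flow conserves $uH$, so $u$ stays away from zero.

Reflection in the ceiling turns each bump into a disc, which deflects the particle according to (\ref{jump}), with $\beta r$ the impact parameter. Fix the time interval $[0,t]$. A \emph{history} consists of initial data, indices $j_1<\dots<j_k$ of visits to the ceiling, and numbers $\beta_1,\dots,\beta_k$. It defines a path, obtained by inserting at visit $j_i$ the bump that is hit with parameter $\beta_i$, and ignoring that bump at all other visits. The $k$ collisions divide the path into flights.

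Fix $K$ and $\delta>0$. Call a history \emph{regular} if the following conditions hold:
\begin{itemize}
\item $k\le K$, and every flight lasts at least $\delta$;
\item every flight starts with $|w_1|\ge\delta$ and $u\ge\delta$;
\item the values of $w_1^2$ in different flights differ by at least $\delta$.
\end{itemize}
Constants may now depend on $K,\delta,t$ and $\rho$. Give each index $j_i$ the weight $\eps$, and use Lebesgue measure for the $\beta_i$, the initial data and $L$. A regular history is \emph{bad} if its path meets an inserted bump at another visit, or if the inserted bumps meet each other or a side wall. We show that
\begin{equation}
\limsup_{\eps\to0}\ (\text{measure of bad histories})\le C/n .
\label{bad}
\end{equation}

Unfold the horizontal coordinate onto the real line. Let $X_0$ be its initial value and $X_j$ its value at visit $j$. In a bad history there are $i$, $j$ and an integer $\ell$ such that
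\begin{equation}
X_j+X_{j_i}=2\ell L+O(r),\quad\text{or}\quad
X_j-X_{j_i}=2\ell L+O(r)\ \text{ with } j\ne j_i .
\label{coinc}
\end{equation}
Replace each $\beta_i$ by the outgoing vertical speed and the signs of the outgoing velocity. Replace the initial $w_1$ by $E$ and a sign. On regular histories, the measure has a bounded density in these coordinates.

Now shrink the bumps to points, keeping these coordinates fixed. At each collision this shifts the position by $O(r)$ and the time by $O(\eps r)$. By the Lipschitz bound, all later $\zeta$ change by $O(\eps r)$. Summing over the excursions, each $X_j$ changes by $O(r)$, so (\ref{coinc}) keeps its form. For this simplified path, the vertical motion does not depend on $X_0$, $L$ or $E$. The horizontal speed in flight $l$ is $\sqrt{2(E-e_l)}$, where $e_l$ is the energy of the bar plus the vertical energy of the particle in that flight. There are three cases.

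First, $X_j+X_{j_i}$ equals $2X_0$ plus a term independent of $X_0$. Integration over $X_0$ shows that the first alternative in (\ref{coinc}) has measure $O(r)$ for each pair $(i,j)$. There are $O(1/\eps)$ pairs, so the total is $O(r/\eps)=O(1/n)$.

Second, suppose that the other alternative holds with $\ell\ne0$. The difference $D=X_j-X_{j_i}$ is independent of $L$. Each $\ell$ excludes an interval of values of $L$ of length $O(r/|\ell|)$, and only $|D|/5\le|\ell|\le|D|$ can occur. These lengths sum to $O(r)$, and the total over pairs is again $O(1/n)$.

Third, suppose that $\ell=0$. Within a flight the $X_j$ are monotone, with steps at least $c$. Thus $j$ lies in a flight $l$ that is separated from $j_i$ by at least one complete flight. Let $T_q$ be the durations of these complete flights in fast time. Let $s_j$ be the fast time between visit $j$ and the end of flight $l$ nearer to $j_i$. The condition $D=O(r)$ reads
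\[
\Psi(E)=\eps s_j+O(\eps r),\qquad
\Psi(E)=\sum_q\pm\,\eps T_q\sqrt{\frac{E-e_q}{E-e_l}} .
\]
Neither $s_j$ nor $T_q$ depends on $E$, and $\Psi$ is the same for all $j$ in flight $l$. The function $\Psi$ is not constant, because the square roots have distinct branch points and $\eps T_q\ge c$. By regularity, its parameters range over a compact set on which this remains true, and $E$ stays away from the branch points. Hence the length of $\{|\Psi'|<\lambda\}$ tends to zero with $\lambda$, uniformly in the parameters. The complement is a union of a bounded number of intervals, since $\Psi'$ is algebraic of bounded degree. On these intervals, each of the $O(1/\eps)$ values of $j$ excludes a set of energies of length $O(\eps r/\lambda)$. Letting $\eps\to0$ and then $\lambda\to0$ shows that this case contributes nothing in the limit. This proves (\ref{bad}).

A regular history that is not bad is followed by the actual billiard whenever $k$ of the centres are at the inserted positions and the others avoid the path. The change of variables from these centres to the $\beta_i$ is triangular, with diagonal entries $r|w|/u$, where $u$ is the incoming vertical speed. At a visit without a collision, the other centres must avoid a fraction $2r|w|/(Lu)=\pi_j/n$ of the ceiling, where $\pi_j=2\rho\eps|w|/u$. At a collision they must avoid a fraction $O(r)$. By the union bound, the history has probability at least
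\[
\frac{n(n-1)\cdots(n-k+1)}{n^k}
\left(1-\frac1n\sum_j\pi_j-\frac{C\eps}{n}\right)^{n}
\prod_{i=1}^k\pi_{j_i}\frac{d\beta_i}{2}.
\]
An excursion lasts $2\eps H/u+O(\eps^2)$, so $\pi_j$ is $\rho|w|/H$ times its duration, up to $O(\eps^2)$. Sums over visits are therefore Riemann sums. As $\eps\to0$ and then $n\to\infty$, the lower bound converges to
\begin{equation}
\exp\left(-\int_0^t\frac{\rho|w|}{H}\,dt'\right)
\prod_{i=1}^k\frac{\rho|w(t_i)|}{H(t_i)}\,dt_i\,\frac{d\beta_i}{2},
\label{law}
\end{equation}
and the bad histories disappear by (\ref{bad}). Formula (\ref{law}) is the law of the limiting process. Its mass on regular histories tends to one as $\delta\to0$ and $K\to\infty$. Thus the lower bound accounts for all the probability, which proves convergence. Since $|w|/H$ is bounded, the integrals of $f$ against (\ref{law}) form a series in $k$ that converges locally uniformly for complex $\rho$. This proves analyticity.
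\end{proof}

\begin{proof}[Proof of Theorem 2(b)]
In the variables $(y,p,w_1,uH)$, the flow (\ref{flow}) preserves volume. On each energy shell it therefore preserves the measure $H\,dy\,dp\,d\theta$. The jumps also preserve this measure, since they are symmetric in $\theta$ and their rate is independent of $\theta$. The mean of $E_p$ in this measure is $E/2$.

The resulting stationary process is ergodic. Indeed, a bounded function $f$ that is invariant under the transition semigroup takes the same value at times $0$ and $t$ almost surely. Paths without jumps show that $f$ is invariant under (\ref{flow}). Paths with one jump then show that $f$ is independent of $\theta$, since the deflection angle has an almost everywhere positive density. In the sense of distributions,
\[
p\,\partial_yf-\left(\omega^2y+\frac{2(E-E_b)\sin^2\theta}{H}\right)\partial_pf=0 .
\]
Varying $\theta$ gives $\partial_pf=0$, and then $\partial_yf=0$.

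The initial law is absolutely continuous, so the ergodic theorem provides a time $t=t(\rho)$ with
\[
\av{\left|\frac1t\int_0^t(E_p-E/2)\,dt'\right|}_\rho<\frac{\kappa\eta}{4}.
\]
By part (a), for large $n$ and small $\eps$ the same average for the billiard is below $\kappa\eta/2$. By Markov's inequality, $d(t)\le\kappa$ outside a set of tables of probability $\eta/2$. This gives the lower bound, with $\gamma_0=1/t(\rho)$.

For the upper bound, let $W(t)$ be the largest distance, up to time $t$, from $E_p$ to the interval $[\Lambda^{-2}E_p(0),\Lambda^2E_p(0)]$. Before the first jump, $w_1$ and $uH$ are conserved and $W=0$. Hence
\begin{equation}
\av{W(t)}_\rho\le C\rho t .
\label{small}
\end{equation}
For large $\rho$, use the ergodic invariant $HE_p$. It does not jump, and by (\ref{flow}) its derivative is $-pE_p\cos2\theta$. The mean value of $\cos2\theta$ after a jump is its value before the jump multiplied by
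\[
\int_0^1\cos(4\arcsin\beta)\,d\beta=\int_0^1(1-8\beta^2+8\beta^4)\,d\beta=-\frac1{15}.
\]
The jump part of the generator therefore maps
\[
\chi=-\frac{15}{32\rho}\,pH|w|\cos2\theta
\]
to $pE_p\cos2\theta$, which cancels this derivative. The function $|w|\cos2\theta$ is Lipschitz in $w$, so $\chi$ and its derivative along the flow are $O(1/\rho)$. Thus $HE_p+\chi$ is the sum of a term with drift $O(1/\rho)$ and a martingale. The martingale has jumps $O(1/\rho)$ at rate $O(\rho)$, and so has variance $O(t/\rho)$. Doob's inequality gives
\begin{equation}
\av{W(t)}_\rho\le C\left(\frac{1+t}{\rho}+\sqrt{\frac t\rho}\right).
\label{large}
\end{equation}
Use (\ref{large}) for $\rho$ above a large constant, and (\ref{small}) otherwise. This gives $\av{W(t)}_\rho<\kappa\eta/4$ at $t=c\max(\rho,1/\rho)$, for a small $c$ independent of $\rho$. By part (a) and Markov's inequality, the ensemble mean of $W(t)$ is below $\kappa$ outside a further set of tables of probability $\eta/2$. For the remaining tables, the assumption on the ensemble gives $d(t')>\kappa$ for all $t'\le t$. Hence $\gamma\le1/t$.
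\end{proof}

These results sharpen the criterion for fast equilibration. Non-ergodicity together with non-integrability, which was proposed in \cite{Shah}, is not sufficient: the rational trapezium has both properties and still obeys the ergodic adiabatic law. Theorem 1 does not dispute the rates measured there at finite mass, but it excludes their extrapolation to a positive limit. In the rectangle, the pressure $u^2/H$ depends on the component, and the bumps move the particle between components. The control parameter is $\rho=nr/(L\sqrt{m/M})$. For small $\rho$ the particle keeps the integrable invariant $uH$, and for large $\rho$ it keeps the ergodic invariant $HE_p$. In between, both are lost within a bounded number of oscillations of the bar. In particular, the rate is not monotone in $\rho$.

Three limitations point to further work. First, the exponent $\alpha$ is not explicit, and no rate of decay is obtained when $r$ stays bounded away from zero. The proof also requires rational angles. Second, the ensembles have bounded density, as is usual in averaging theory, so they describe a band of initial energies rather than one exact value. Third, Theorem 2 concerns typical rectangles with sufficiently many bumps. For a single small disc in a rectangle, successive hits are governed by a lattice point problem that is not solved here.

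\begin{thebibliography}{99}
\bibitem{Anosov} D. V. Anosov, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{24}, 721 (1960).
\bibitem{Kasuga} T. Kasuga, Proc. Japan Acad. \textbf{37}, 366 (1961).
\bibitem{NS} A. I. Neishtadt and Ya. G. Sinai, J. Stat. Phys. \textbf{116}, 815 (2004).
\bibitem{Wright} P. Wright, \emph{The periodic oscillation of an adiabatic piston in two or three dimensions}, Commun. Math. Phys. \textbf{275}, 553 (2007).
\bibitem{STGR} K. Shah, D. Turaev, V. Gelfreich and V. Rom-Kedar, \emph{Equilibration of energy in slow-fast systems}, Proc. Natl. Acad. Sci. USA \textbf{114}, E10514 (2017).
\bibitem{Shah} K. Shah, \emph{Smooth phase transition of energy equilibration in a springy Sinai billiard}, arXiv:1809.06022 (2018).
\bibitem{Sinai} Ya. G. Sinai, Russian Math. Surveys \textbf{25}, 137 (1970).
\bibitem{KMS} S. Kerckhoff, H. Masur and J. Smillie, Ann. of Math. \textbf{124}, 293 (1986).
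\bibitem{AF} J. S. Athreya and G. Forni, \emph{Deviation of ergodic averages for rational polygonal billiards}, Duke Math. J. \textbf{144}, 285 (2008).
\bibitem{ZK} A. N. Zemlyakov and A. B. Katok, Math. Notes \textbf{18}, 760 (1975).
\bibitem{Forni} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. \textbf{155}, 1 (2002). See also G. Forni, C. Matheus and A. Zorich, arXiv:1112.0370, Section 2.6.
\bibitem{EM} A. Eskin and H. Masur, Ergodic Theory Dynam. Systems \textbf{21}, 443 (2001).
\bibitem{Athreya} J. S. Athreya, \emph{Quantitative recurrence and large deviations for Teichm\"uller geodesic flow}, Geom. Dedicata \textbf{119}, 121 (2006).
\bibitem{CS} N. Chernov and N. Sim\'anyi, \emph{Upgrading the local ergodic theorem for planar semi-dispersing billiards}, J. Stat. Phys. \textbf{139}, 355 (2010).
\bibitem{Gallavotti} G. Gallavotti, Phys. Rev. \textbf{185}, 308 (1969); \emph{Rigorous theory of the Boltzmann equation in the Lorentz gas}, Nota interna 358, Universit\`a di Roma (1972).
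\end{thebibliography}

\end{document}
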